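\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A maximum principle for cluster algebras of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Cerulli Irelli's theorem that the cluster monomials are the atomic basis of a skew--symmetric cluster algebra of finite type. It uses only the Laurent phenomenon and the finiteness of the set of clusters. We do not assume that cluster monomials are positive or that they span the algebra. Both facts are obtained by viewing cluster variables as positive real numbers and looking at the largest monomial in the Laurent expansions of an element.

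\textbf{Math. Subj. Class. (2020)}: 13F60.
\end{abstract}
\maketitle

\section{Introduction}

Fix a quiver $H$ on $n$ vertices whose underlying graph is a Dynkin diagram of type A, D or E, and let $\cA(H)$ be its coefficient--free cluster algebra \cite{FZI}. This ring is generated by finitely many rational functions, the cluster variables, which are arranged in overlapping $n$--tuples called clusters (see section~\ref{Sec:Clu}). We write $\BB$ for the set of cluster monomials, that is, of products of variables taken from a single cluster.

Each element of $\cA(H)$ can be expanded as a Laurent polynomial in each cluster. It is called \emph{positive} if none of these expansions has a negative coefficient. A $\ZZ$--basis is \emph{atomic} if its $\ZZ_{\geq0}$--span is exactly the set of positive elements. Its members are then the non--zero positive elements which are not sums of two non--zero positive elements. The following result is due to Sherman and Zelevinsky \cite{SZ} in rank two, and to Cerulli Irelli \cite{Ce} in general (see also \cite[theorem~7.1]{CL}).

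\begin{theorem}\label{Thm:Main}
For every quiver $H$ of type A, D or E, the set $\BB$ is a $\ZZ$--basis of $\cA(H)$, and this basis is atomic.
\end{theorem}

The proof in \cite{Ce} combines three statements.
\begin{enumerate}
\item[(a)] $\BB$ is a $\ZZ$--basis. This is quoted from Caldero and Keller \cite{CK}, who use cluster categories.
\item[(b)] Cluster monomials are positive. This is also quoted, and to cover all types it relies on quantum affine algebras and quiver varieties \cite{HL,Na}. Later proofs, valid far beyond finite type, are in \cite{LS,GHKK}.
\item[(c)] A monomial with non--negative exponents in a cluster does not occur in the expansion, in that cluster, of any other cluster monomial. This is proved with quivers with potentials.
\end{enumerate}
Statement (c) was extended in \cite{CKLP,CaoLi}, and Cao \cite{Cao} has recently given it a short proof by Newton polytopes. Substituting his argument yields the simplest proof of theorem~\ref{Thm:Main} previously known to us, which still rests on the substantial theorems (a) and (b). Tang's atomicity theorem for linear Laurent phenomenon algebras, as described in the introduction of \cite{GP}, likewise takes positivity as an input. Another route goes through scattering diagrams and theta functions \cite{GHKK,Ma}, and there are combinatorial proofs in types A and D \cite{DT,GM}.

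We keep Cao's argument for (c), which we give in full, and we remove the dependence on (a) and (b). They are replaced by one observation, lemma~\ref{Lem:Max}. Regard the cluster variables as positive real numbers. If a term of a Laurent expansion has a negative exponent, then the expansion in an adjacent cluster has a term of the same sign whose monomial is strictly larger. As there are finitely many clusters, there is a largest such monomial, and it must be a cluster monomial. Positivity, spanning and atomicity follow together, with no representation theory, no scattering diagrams and no distinction between types.

The identity behind this observation is standard \cite[section~4]{BFZ}. It was used to compare coefficients in adjacent clusters in \cite{SZ} and \cite[proposition~1.5]{LLZ}, and following a term from cluster to cluster resembles tracing a broken line of \cite{GHKK} backwards. To our knowledge, the comparison of terms by their real values, and the resulting proofs of positivity and spanning, are new.

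Sections~\ref{Sec:Clu} and~\ref{Sec:Deg} contain definitions and the two results we quote. Statement (c) is proved in section~\ref{Sec:DegClu}. Section~\ref{Sec:Proof} contains the proof of the theorem and its extension to arbitrary coefficients.

\section{Background on cluster algebras}\label{Sec:Clu}

Let $\cF$ be a field of rational functions in $n$ variables over $\QQ$. A \emph{seed} $(B,\bx)$ consists of a skew--symmetric $n\times n$ integer matrix $B=(b_{ij})$ and a tuple $\bx=(x_1,\dotsc,x_n)$ of algebraically independent generators of $\cF$. Put $[b]_+=\max(b,0)$. Mutation at $k$ produces the seed $(B',\bx')$, where $\bx'$ is $\bx$ with $x_k$ replaced by the element $x_k'$ defined by
\begin{equation}\label{Eq:Exchange}
x_kx_k'=P,\qquad P=\prod_{i\neq k}x_i^{[b_{ik}]_+}+\prod_{i\neq k}x_i^{[-b_{ik}]_+}.
\end{equation}
The entry $b'_{ij}$ is $-b_{ij}$ if $k\in\{i,j\}$, and $b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ otherwise.

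Start from a seed in which $b_{ij}$ counts the arrows $j\to i$ of $H$ minus the arrows $i\to j$. The tuples $\bx$ reached by iterated mutation are the \emph{clusters}, their entries are the \emph{cluster variables}, and $\cA(H)$ is the subring of $\cF$ which these generate. Let
$$
\cU=\bigcap_{\bx\text{ a cluster}}\ZZ[x_1^{\pm1},\dotsc,x_n^{\pm1}].
$$
We quote two theorems of Fomin and Zelevinsky.
\begin{enumerate}
\item[(L)] \emph{The Laurent phenomenon} \cite[theorem~3.1]{FZI}: $\cA(H)\subseteq\cU$.
\item[(F)] \emph{Dynkin quivers are of finite type} \cite[theorem~1.4]{FZII}: only finitely many seeds, and hence finitely many clusters, are reached by mutation.
\end{enumerate}

For a cluster $\bx$ and $a\in\ZZ^n$ we write $\bx^a=x_1^{a_1}\dotsm x_n^{a_n}$. This Laurent monomial is \emph{ordinary in $\bx$} if all $a_i\geq0$. Thus $\BB$ is the set of elements of $\cF$ which are ordinary monomials in at least one cluster. For $f\in\cU$ and $m=\bx^a$, we denote by $[m]_\bx f$ the coefficient of $m$ in the $\bx$--expansion of $f$, and we say that $m$ \emph{occurs} there if $[m]_\bx f\neq0$. Positive elements of $\cU$ are defined as in the introduction.

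We identify the variables of the initial cluster with $n$ algebraically independent positive real numbers. \emph{From now on $\cF$ is therefore a subfield of $\RR$}, and inequalities between its elements are inequalities of real numbers. By \eqref{Eq:Exchange} and induction, $x>0$ for every cluster variable $x$. The expression ``positive element'' will always refer to Laurent coefficients.

\section{Background on weighted degrees}\label{Sec:Deg}

Let $\by$ be a cluster and let $w\in\RR^n$. For a non--zero Laurent polynomial $f$ in $\by$ put
$$
\deg_{\by,w}f=\max\{w\cdot c:\ \by^c\text{ occurs in }f\}.
$$
The top--degree parts of two non--zero Laurent polynomials have non--zero product, so degrees add under multiplication. Hence $\deg_{\by,w}$ extends to a group homomorphism $\cF^\times\to(\RR,+)$.

An element of $\cF$ is \emph{subtraction--free} in $\by$ if it is a quotient of two non--empty sums of Laurent monomials in $\by$, repetitions being allowed. Such elements are closed under sums, products and quotients. Any two of them satisfy
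\begin{equation}\label{Eq:Max}
\deg_{\by,w}(f+g)=\max(\deg_{\by,w}f,\ \deg_{\by,w}g),
\end{equation}
because no term cancels when we put $f$ and $g$ over the product of their denominators and add the numerators.

\section{Weighted degrees and cluster algebras}\label{Sec:DegClu}

The arguments of this section are Cao's \cite[section~2]{Cao}, written with degrees in place of Newton polytopes.

By \eqref{Eq:Exchange}, the variables of each of two adjacent clusters are subtraction--free in the other. So being subtraction--free does not depend on the cluster. Cluster monomials and non--zero positive elements of $\cU$ are subtraction--free.

\begin{lemma}\label{Lem:Deg}
Let $\bx$ and $\by$ be clusters and let $f\in\cU$ be subtraction--free. If $m=\bx^a$ occurs in the $\bx$--expansion of $f$, then $\deg_{\by,w}m\leq\deg_{\by,w}f$ for all $w\in\RR^n$.
\end{lemma}

\begin{proof}
Put $\delta=\deg_{\by,w}$ and $\delta'=\deg_{\bx,w'}$, where $w'_i=\delta(x_i)$. These homomorphisms agree on Laurent monomials in $\bx$. By \eqref{Eq:Max} they agree on sums of such monomials, hence on quotients of such sums, hence on $f$. Therefore $\delta(m)=\delta'(m)\leq\delta'(f)=\delta(f)$.
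\end{proof}

\begin{lemma}\label{Lem:Dual}
Let $u$ be an ordinary monomial in a cluster $\bx$ and let $v\in\BB$. Then $[u]_\bx v=1$ if $v=u$, and $[u]_\bx v=0$ otherwise.
\end{lemma}

\begin{proof}
Clearly $[u]_\bx u=1$. Suppose that $[u]_\bx v\neq0$, and write $v=\by^b$ for a cluster $\by$. By (L), $u$ is a Laurent polynomial in $\by$. If $\by^c$ occurs in it, lemma~\ref{Lem:Deg} gives
$$
w\cdot c\leq\deg_{\by,w}u\leq\deg_{\by,w}v=w\cdot b\qquad\text{for all }w\in\RR^n.
$$
Taking $w=c-b$ we get $c=b$. So $u=\lambda v$ for an integer $\lambda$, and $\lambda>0$ since $u,v>0$. As $\lambda^{-1}=[u]_\bx v$ is also an integer, $\lambda=1$.
\end{proof}

\section{Proof of theorem~\ref{Thm:Main}}\label{Sec:Proof}

For $f\in\cU$, let $T(f)$ be the set of pairs $(\bx,m)$ such that $\bx$ is a cluster, $m$ is a Laurent monomial in $\bx$, and $[m]_\bx f>0$. By (F), this set is finite.

\begin{lemma}[Maximum principle]\label{Lem:Max}
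Let $f\in\cU$, and let $(\bx,m)\in T(f)$ be a pair for which the real number $m$ is as large as possible. Then $m$ is ordinary in $\bx$.
\end{lemma}

\begin{proof}
Suppose that some $x_k$ has exponent $-d<0$ in $m$. Let $\bx'$ be obtained by mutation at $k$, so that $x_kx_k'=P$ as in \eqref{Eq:Exchange}. Write the two expansions of $f$ as
$$
f=\sum_{j\in\ZZ}f_j\,x_k^j=\sum_{j\in\ZZ}f'_j\,(x_k')^j,\qquad f_j,f'_j\in\ZZ[x_i^{\pm1}:i\neq k].
$$
Substituting $x_k'=P/x_k$ and comparing the coefficients of $x_k^{-d}$ gives
$$
f_{-d}=P^df'_d .
$$
The monomial $mx_k^d$ has a coefficient $>0$ in $f_{-d}$, and $P^d$ is a sum of $2^d$ monomials. Hence $mx_k^d=Ms$, where $M$ is one of these $2^d$ monomials and $s$ is a Laurent monomial with a coefficient $>0$ in $f'_d$. Put $m'=s\,(x_k')^d$. Then $(\bx',m')\in T(f)$, and
$$
\frac{m'}{m}=\frac{(x_kx_k')^d}{M}=\frac{P^d}{M}>1,
$$
because $P^d$ is a sum of $2^d\geq2$ positive real numbers, one of which is $M$. This contradicts the choice of $(\bx,m)$.
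\end{proof}

If $f$ is not a positive element, then $T(-f)$ is non--empty and we may apply the lemma to $-f$. This gives the following criterion.
\begin{equation}\label{Eq:Criterion}
\begin{array}{l}
\text{An element $f\in\cU$ is positive provided that $[u]_\bx f\geq0$}\\
\text{for every cluster $\bx$ and every monomial $u$ ordinary in $\bx$.}
\end{array}
\end{equation}
By lemma~\ref{Lem:Dual}, cluster monomials satisfy this condition, so \emph{they are positive}. By the same lemma, applying $[u]_\bx$ to a linear combination of cluster monomials returns the coefficient of $u$, so \emph{they are linearly independent}.

Now let $f\in\cU$ be arbitrary. For $u\in\BB$ define the integer
$$
c_u=\min\{[u]_\bx f:\ \bx\text{ is a cluster in which $u$ is an ordinary monomial}\}.
$$
By (F), only finitely many $c_u$ are non--zero. We claim that
\begin{equation}\label{Eq:Expansion}
f=\sum_{u\in\BB}c_u\,u .
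\end{equation}
Let $g=f-\sum_uc_uu\in\cU$. By lemma~\ref{Lem:Dual}, $[u]_\bx g=[u]_\bx f-c_u\geq0$ whenever $u$ is ordinary in $\bx$. So $g$ is a positive element, by \eqref{Eq:Criterion}.

Suppose that $g\neq0$, and choose $(\bx,u)\in T(g)$ with $u$ as large as possible. By lemma~\ref{Lem:Max}, $u\in\BB$. Let $\by$ be a cluster attaining the minimum which defines $c_u$. Then $u$ is a monomial in $\by$ and $[u]_\by g=0$. By the choice of $u$, every monomial occurring in the $\by$--expansion of $g$ is therefore strictly smaller than $u$. For $w=(\log y_1,\dotsc,\log y_n)$, the degree $\deg_{\by,w}$ of a Laurent monomial in $\by$ is its logarithm, so
$$
\deg_{\by,w}g<\log u=\deg_{\by,w}u .
$$
But $g$ is subtraction--free and $u$ occurs in its $\bx$--expansion, so this contradicts lemma~\ref{Lem:Deg}. Hence $g=0$, and \eqref{Eq:Expansion} holds.

Since $\BB\subseteq\cA(H)\subseteq\cU$, formula \eqref{Eq:Expansion} shows that $\cA(H)=\cU$ and that $\BB$ spans it. So $\BB$ is a $\ZZ$--basis of $\cA(H)$. If $f$ is a positive element, then every $c_u$ is non--negative by its definition. Conversely, $\ZZ_{\geq0}$--combinations of cluster monomials are positive, because cluster monomials are. This proves theorem~\ref{Thm:Main}.\qed

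\begin{remark}
Skew--symmetry was never used, and (L) and (F) hold in types B, C, F and G as well. So the proof also gives the theorem for these types, where it is due to Felikson and Tumarkin \cite[theorem~10.2]{FT}.
\end{remark}

\begin{remark}
Let $\cA_\PP(H)$ be a cluster algebra of type $H$ with coefficients in a semifield $(\PP,\oplus,\cdot)$, as in \cite[section~2]{FZIV}. Positive elements are now those whose Laurent coefficients lie in $\ZZ_{\geq0}\PP$. In \cite[remark~5.1]{Ce} the theorem is extended to $\cA_\PP(H)$ under the hypothesis that $\BB$ is a $\ZZ\PP$--basis. Our argument does not need this hypothesis.

Here the two monomials in \eqref{Eq:Exchange} carry coefficients $p^+,p^-\in\PP$ with $p^+\oplus p^-=1$. The theorems cited for (L) and (F) hold in this generality, with $\ZZ\PP$ in place of $\ZZ$ in the definition of $\cU$. Given finitely many elements of $\cU$, choose a finitely generated subgroup $\Gamma\subseteq\PP$ which contains all the $p^\pm$, and such that all expansions of these elements and of the cluster variables have coefficients in $\ZZ\Gamma$. This is possible by (F). Since $\PP$ is torsion--free \cite[section~5]{FZI}, the group $\Gamma$ has a basis $z_1,\dotsc,z_r$.

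Append the $z_j$ to every cluster as variables which are never mutated, and allow them arbitrary integer exponents in ordinary monomials. Each $P$ is still a sum of two Laurent monomials not involving $x_k$, so the proof applies word for word in $n+r$ variables. Letting $\Gamma$ grow, we find that the set $\{pu:p\in\PP,\ u\in\BB\}$ is a $\ZZ$--basis of $\cA_\PP(H)=\cU$ whose $\ZZ_{\geq0}$--span is the set of positive elements.

It remains to see that distinct pairs $(p,u)$ give distinct products. Let $\bx$ be the initial cluster. The map $\varphi:\sum_jp_j\bx^{a_j}\mapsto\bigoplus_jp_j$, defined on non--empty sums with $p_j\in\PP$ and $a_j\in\ZZ^n$, respects sums and products. It therefore extends to quotients of such sums. As $p^+\oplus p^-=1$, induction on mutations shows that $\varphi$ sends every cluster variable to $1$. Thus $\varphi(pu)=p$, and $pu$ determines both $p$ and $u$. We conclude that $\BB$ is a $\ZZ\PP$--basis of $\cA_\PP(H)$ whose $\ZZ_{\geq0}\PP$--span is the set of positive elements.
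\end{remark}

\end{document}
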